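\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\bott}{bot}
\DeclareMathOperator{\last}{last}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\up}{{\uparrow}}
\newcommand{\tge}{\trianglerighteq}
\newcommand{\ntge}{\ntrianglerighteq}
\newcommand{\ind}{{\sim^*}}

\begin{document}

\title{Lottery Voting and the Possibility of a Gerrymander-Proof Representative Democracy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\citet{mori} shows that no deterministic social welfare function on four or more alternatives is representatively consistent (immune to gerrymandering), weakly Paretian, anonymous, and neutral. We allow elections to use lotteries and classify the unanimous rules that satisfy these axioms. On profiles of strict rankings there are exactly three: lottery voting, which adopts one ballot drawn at random, and two variants in which any voter can send an alternative to the bottom, or to the top. If neutrality is replaced by the requirement that a lone voter has vanishing influence on a large unanimous electorate, lottery voting is the only rule, on all profiles. Both results rest on an extension of Chambers' partial priority theorem to random rules.
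\end{abstract}

\section{Introduction}

Whoever draws the district map can often decide an election without changing a single vote. \citet{chambers08} calls a rule \emph{representatively consistent} if this cannot happen: aggregating within districts and then across districts must give the same result as aggregating all votes at once. \citet{mori} proves that no method of aggregating rankings of four or more alternatives has this property together with weak Pareto, anonymity, and neutrality. Must a democracy therefore accept gerrymandering?

It need not, if it is willing to draw lots. Under \emph{lottery voting}, also called random dictatorship, each district adopts one of its ballots at random, and the legislature adopts the ballot of one representative, drawn in proportion to population. Every citizen is equally likely to prevail, whatever the map. This much is easy. The question is what else becomes possible, since lotteries turn a finite set of outcomes into a continuum and one might expect many compromises between chance and ordinary voting.

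We show that there is almost nothing else. With four or more alternatives, exactly three unanimous rules satisfy Mori's axioms on profiles of strict rankings (Theorem \ref{thm.main}). One is lottery voting. In the second, every alternative that someone ranks last is moved to a common bottom class, and a random ballot orders the rest. The third does the same with first choices and the top class. The last two return complete indifference in any sufficiently diverse electorate, so lottery voting is the only one of the three that can govern. No continuity, monotonicity, independence, or incentive condition is assumed. Mori's theorem for ordinal preferences follows, because none of the three rules is deterministic.

A second characterization drops neutrality and covers all profiles of weak orders. Every unanimous, anonymous, weakly Paretian, gerrymander-proof rule other than lottery voting lets a single voter overturn some unanimous electorate, however large, with probability bounded away from zero (Theorem \ref{thm.neg}).

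Section \ref{sec.ord} states these results. Section \ref{sec.gen} gives the structure theorem behind them, which holds for any finite set of ballots. Section \ref{sec.ind} shows that the axioms of Theorem \ref{thm.main} are independent. The appendix contains the proofs. We do not treat the expected utility setting that Mori also studies.

\textbf{Related Literature.} \citet{chambers08} proves that a deterministic, unanimous, anonymous, representatively consistent rule on a finite set takes the meet of the votes in a semilattice. This is the main tool of \citet{mori}. It fails for random rules, and our Theorem \ref{thm.struct} replaces it. \citet{chambers09} obtains proportional rules by letting a district's outcome be the composition of a governing body. There the composition itself is passed to the next stage, whereas here only one realized ballot is passed on. \citet{bm12,bm16} study deterministic two-step elections in which jurisdictions may use different rules. They find that gerrymander-proofness gives every voter the power to overrule unanimity. Theorem \ref{thm.neg} shows that, in our model, a lone voter's power survives randomization with exactly one exception.

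\citet{amar} proposes lottery voting for legislative elections, and its resistance to gerrymandering is not a new observation. Our contribution is the converse. The classical routes to random dictatorship go through strategy-proofness \citep{gibbard} or independence of irrelevant alternatives \citep{bs,pp}. \citet{bbs} study a different consistency condition for random rules, which concerns merging electorates that choose the same lottery. Our proofs adapt two standard probabilistic ideas: the invariance of bounded harmonic functions under the steps of a random walk \citep{cd}, and the $h$-transform \citep{doob}.

\section{Ordinal Preferences}\label{sec.ord}

There is a countably infinite set $I$ of potential voters and a finite set $X$ of at least two alternatives. Let $\R$ be the set of weak orders on $X$, let $\Lin\subseteq\R$ be the linear orders, and let $\ind$ be complete indifference. We write $x\succ_p y$ if $p\in\R$ ranks $x$ strictly above $y$, and $\bott(p)$ for the lowest indifference class of $p$.

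A \emph{profile} is an element $P=(p_i)_{i\in J}$ of $\R^J$ for a nonempty finite $J\subseteq I$. It is \emph{strict} if every $p_i$ is linear. Its restriction to $K\subseteq J$ is $P_K$, and $r^K$ is the profile in which everyone in $K$ holds $r$. A \emph{random social welfare function} $f$ assigns to each profile a lottery $f(P)\in\Delta(\R)$. Social ties are allowed even at strict profiles.

The first four axioms reduce to Mori's when $f$ is deterministic. In the first, districts run their lotteries independently, and the map must not affect the distribution of the final outcome.

\begin{definition}
Representative consistency. For every profile $P\in\R^J$ and every partition $\{K_1,\dots,K_m\}$ of $J$,
\[
f(P)=\sum_{r_1,\dots,r_m\in\R} f(P_{K_1})(r_1)\cdots f(P_{K_m})(r_m)\; f\big(r_1^{K_1},\dots,r_m^{K_m}\big).
\]
\end{definition}

\begin{definition}
Weak Pareto. If $x\succ_{p_i}y$ for every voter $i$, then $x\succ_r y$ for every $r\in\supp f(P)$.
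\end{definition}

\begin{definition}
Anonymity. The lottery $f(P)$ depends only on how many voters hold each preference.
\end{definition}

\begin{definition}
Neutrality. $f(\rho P)(\rho r)=f(P)(r)$ for every profile $P$, every $r\in\R$, and every permutation $\rho$ of $X$.
\end{definition}

\begin{definition}
Unanimity. $f(r^J)(r)=1$ for every $r\in\R$ and every nonempty finite $J\subseteq I$.
\end{definition}

For deterministic rules, unanimity follows from weak Pareto and neutrality \citep{mori}. For random rules it is a separate requirement.

We now define three rules. \emph{Lottery voting} draws a voter $i$ uniformly and returns $p_i$. For $B\subseteq X$, let $p^B$ be the weak order that agrees with $p$ on $X\setminus B$ and places $B$ below it as one indifference class. \emph{Bottom-veto lottery voting} draws $i$ uniformly and returns $p_i^B$, where $B=\bigcup_j\bott(p_j)$. \emph{Top-veto lottery voting} is its mirror image: the union of the voters' top classes becomes the top class, and the drawn ballot orders the rest.

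\begin{theorem}\label{thm.main}
Suppose $|X|\ge4$. Lottery voting, bottom-veto lottery voting, and top-veto lottery voting satisfy representative consistency, weak Pareto, anonymity, neutrality, and unanimity. If $f$ satisfies these axioms, then one of the three rules agrees with $f$ at every strict profile.
\end{theorem}

Consider two voters whose linear orders differ only by a swap of the second and third alternatives. All three rules toss a coin between them, so no deterministic rule satisfies the axioms. This is Theorem 1 of \citet{mori}, whose statement for infinite $X$ reduces to four alternatives. Also, when every alternative is someone's first choice and someone's last, both veto rules return $\ind$. This gives the following.

\begin{corollary}
Suppose $|X|\ge4$ and $f$ satisfies the five axioms. Suppose there is one strict profile at which every alternative is ranked first by someone and last by someone, and $f$ does not return $\ind$ with certainty. Then $f$ is lottery voting at every strict profile.
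\end{corollary}

The bound on $|X|$ cannot be lowered: for $|X|\in\{2,3\}$ there is a continuum of solutions. In these cases Mori's Proposition 1 gives a deterministic rule satisfying the axioms, and by Chambers' theorem it takes meets in a semilattice on $\R$. Fix $\varepsilon\in(0,1]$, sample each voter independently with probability $\varepsilon$, condition on the sample being nonempty, and return the meet of the sampled preferences. The set of districts that meet the sample has the same law in the direct and the two-stage procedure. Given that set, the samples within those districts are independent and conditioned to be nonempty. So the rule is representatively consistent, and it inherits the other axioms. Two linear orders that differ by an adjacent swap produce a tie with probability $\varepsilon/(2-\varepsilon)$, so these rules are distinct.

The restriction to strict profiles is also needed. For example, lottery voting can be altered to return $\ind$ whenever some voter holds $\ind$. That rule, like the veto rules, gives one voter great power. The next axiom excludes such power. It is a weak relative of the continuity axiom of \citet{young}.

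\begin{definition}
Negligibility. For all $p,q\in\R$, when $n$ voters hold $q$ and one voter holds $p$, the probability of the outcome $q$ tends to $1$ as $n\to\infty$.
\end{definition}

\begin{theorem}\label{thm.neg}
A random social welfare function satisfies representative consistency, weak Pareto, anonymity, unanimity, and negligibility if and only if it is lottery voting.
\end{theorem}

Theorem \ref{thm.neg} holds for every $|X|\ge2$, covers all profiles, and does not assume neutrality. Under the other four axioms the probability in the definition of negligibility is nondecreasing in $n$, by \eqref{eq.mono} below. So when negligibility fails, some lone voter overturns a unanimous electorate of every size with probability at least a fixed positive constant.

\section{General Ballots}\label{sec.gen}

Replace $\R$ by an arbitrary finite set $Y$ of ballots. In this section a \emph{rule} is a map from profiles of ballots to $\Delta(Y)$ that satisfies representative consistency, anonymity, and unanimity. By anonymity, a profile is a nonzero vector $N\in\mathbb{Z}_+^Y$ of ballot counts. Write $|N|$ for its size and $\bar N=N/|N|$. The unit vector $e_p$ denotes both a single ballot $p$ and the point mass at $p$.

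A nonempty set $S\subseteq Y$ is \emph{closed} if $f(N)(S)=1$ whenever $\supp N\subseteq S$. Nonempty intersections of closed sets are closed, so every nonempty $E\subseteq Y$ has a smallest closed superset $\cl E$. Write
\[
p\tge q\quad\text{if}\quad\lim_{n\to\infty}f(ne_q+e_p)(q)=1,
\]
and let $\up q=\{p:p\tge q\}$. As in Chambers' semilattice, lower ballots have higher priority.

\begin{theorem}\label{thm.struct}
Let $f$ be a rule. Then $\tge$ is a preorder, every $\up q$ is closed, and every closed set $S$ has a nonempty set $C(S)$ of least elements.

The set $C(S)$ can be identified with a product $A_1\times\dots\times A_d$. There is an affine map $\pi=(\pi_1,\dots,\pi_d):\Delta(S)\to\prod_i\Delta(A_i)$, with $\pi_i(e_r)$ the point mass at $r_i$ for $r\in C(S)$, such that the following hold whenever $\supp N\subseteq S$.
\begin{itemize}
\item[(a)] $\pi(f(N))=\pi(\bar N)$.
\item[(b)] If $\cl(\supp N)=S$, or if $\supp N$ meets $C(S)$, then
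\[
\lim_{k\to\infty}f(kN)=\pi_1(\bar N)\otimes\dots\otimes\pi_d(\bar N).
\]
In the first case the limit has support $C(S)$.
\end{itemize}
\end{theorem}

Thus every gerrymander-proof rule works in two steps in a large electorate. The set of ballots cast determines a priority class, regardless of vote shares. The outcome is then chosen within that class by an independent lottery vote on each coordinate.

If $f$ is deterministic, then $f(kN)=f(N)$. By (b), the preorder is then antisymmetric and $f(N)$ is the meet of the ballots cast, which is Chambers' conclusion. The theorem also settles the case in which each ballot names a single candidate.

\begin{corollary}\label{cor.single}
The only rule that is invariant under all permutations of $Y$ is lottery voting, $f(N)=\bar N$.
\end{corollary}

\section{Independence of Axioms}\label{sec.ind}

For each axiom of Theorem \ref{thm.main}, we give a function that satisfies the other four and differs from each of the three rules at some strict profile. The examples for representative consistency, anonymity, and neutrality are from \citet{mori}.

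\textbf{Representative consistency.} Take the Borda count.

\textbf{Weak Pareto.} Return the common preference if all voters agree, and $\ind$ otherwise.

\textbf{Anonymity.} Fix a linear order on $I$ and return the preference of the highest voter present.

\textbf{Neutrality.} Fix a linear order on $\R$ and return the highest preference that someone holds.

\textbf{Unanimity.} Let $T(p)$ be the uniform lottery over the linear orders that refine $p$. With three or more voters, return the average of the lotteries $T(p_i)$. With one or two voters, use lottery voting, except that two linear orders differing by one adjacent swap yield the order that ties the swapped pair. In every district, the expectation of $T$ at the outcome is the average of $T$ over the voters. This gives representative consistency for three or more voters, and it is immediate for fewer. Weak Pareto, anonymity, and neutrality are clear.

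\appendix

\section{Proofs of Results in Section \ref{sec.gen}}

Throughout, $f$ is a rule on $Y$ and $\|\cdot\|$ is total variation distance. We abbreviate $\pi(e_p)$ to $\pi(p)$.

\subsection{Remarks and Lemmas}

Given unanimity, representative consistency is equivalent to
\begin{equation}\label{eq.rc}
f(N+N')=\sum_r f(N)(r)\,f(|N|e_r+N')\qquad(N\ne0,\ N'\ge0).
\end{equation}
To \emph{aggregate} a block $N$ inside a profile means to replace it by $|N|e_r$, with $r$ drawn from $f(N)$. Aggregating disjoint blocks independently preserves the expectation of $f$. For a closed set $S$, it follows that
\begin{equation}\label{eq.mono}
f(N+N')(S)\ge f(N)(S)\,f(N')(S).
\end{equation}
Singletons are closed. Hence $f(N+ke_r)(r)\ge f(N)(r)$ and $f(kN)(r)\ge f(N)(r)^k$.

Next,
\begin{equation}\label{eq.cl}
\cl E=\bigcup_{\supp B\subseteq E}\supp f(B).
\end{equation}
It suffices to see that the right side is closed. Let $r_i\in\supp f(B_i)$ and $s\in\supp f(\sum_ik_ie_{r_i})$, and put $b=\prod_i|B_i|$. Then $s\in\supp f(b\sum_ik_ie_{r_i})$. This profile arises with positive probability by aggregating the blocks of $\sum_i(bk_i/|B_i|)B_i$, so $s$ belongs to the right side.

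\begin{lemma}\label{lem.block}
If $f(B)(r)=c>0$ and $N\ge KB$ for an integer $K\ge1$, then
\[
\|f(N-B+|B|e_r)-f(N)\|\le(cK)^{-1/2}.
\]
\end{lemma}

\begin{proof}
The two profiles share $K-1$ copies of $B$. Aggregate each of these independently with probability $1/(1+c)$. A copy is left alone with probability $c/(1+c)$, and it becomes $|B|e_r$ with the same probability. Condition on the copies that become something else, and on what they become. Let $J$ count the remaining copies.

The two conditional expectations of $f$ are the expectations of one function at $Z$ and at $Z+1$, where $Z$ is binomial with parameters $(J,\frac12)$. The laws of $Z$ and $Z+1$ are at distance $\binom{J}{\lfloor J/2\rfloor}2^{-J}\le(J+1)^{-1/2}$. Finally, $J$ is binomial with parameters $K-1$ and $2c/(1+c)\ge c$, so $\mathbb{E}[1/(J+1)]\le1/(cK)$. Jensen's inequality completes the proof.
\end{proof}

\begin{lemma}\label{lem.cont}
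Let $S$ be closed. There is a constant $\kappa$ such that, if $N$ and $N'$ are supported in $S$ and contain at least $\mu>0$ copies of every ballot in $S$, then
\[
\|f(N)-f(N')\|\le\kappa\sqrt{\|N-N'\|_1/\mu}.
\]
\end{lemma}

\begin{proof}
Let $M=|S|\ge2$ and $k\ge1$. Write $N\approx N''$ if $\|f(N)-f(N'')\|=O(\sqrt{k/\mu})$, where constants depend only on $M$. It suffices to prove $N\approx N+ke_q$ for $q\in S$, since we can then pass from $N$ and $N'$ to their coordinatewise maximum. We may assume $k/\mu$ is small. Every profile below is within $O(k)$ of $N$. So Lemma \ref{lem.block} lets us replace any block of size $O(k)$ by its most likely outcome, with $c\ge1/M$ and $K$ of order $\mu/k$.

Fix distinct $p,q\in S$. Among the $M+1$ blocks $B_i=k(ie_p+(M-i)e_q)$, $0\le i\le M$, two have the same most likely outcome $r$, say $B_i$ and $B_j$ with $i<j$. Then
\[
N\approx N-B_i+kMe_r\approx N-B_i+B_j=N+k(j-i)(e_p-e_q).
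\]
Repeating this shift gives $N\approx N+kh(e_p-e_q)$ for $h=M!$. The same holds for every pair of ballots in $S$, starting from any profile within $O(k)$ of $N$.

Now let $B=k(e_p+(h-1)e_q)$, with most likely outcome $r'$. Then
\[
N\approx N-B+khe_{r'}\approx N-B+khe_q=N+k(e_q-e_p).
\]
With \eqref{eq.mono}, this gives, for every $s\in S$,
\[
f(N)(s)\le f(N+ke_s)(s)\le f(N+ke_q)(s)+O(\sqrt{k/\mu}).
\]
Both $f(N)$ and $f(N+ke_q)$ are distributions on $S$, so $N\approx N+ke_q$.
\end{proof}

\subsection{Proof of Theorem \ref{thm.struct}}

We first construct $C(S)$ without reference to the preorder.

\begin{lemma}\label{lem.limit}
Every closed set $S$ has a subset $C(S)$, with a product structure and a map $\pi$ as in Theorem \ref{thm.struct}, for which (a) and (b) hold.
\end{lemma}

\begin{proof}
We use induction on $|S|$. The case $|S|=1$ is trivial. All profiles in this proof are supported in $S$.

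Let $W\subseteq\mathbb{R}^S$ be the span of the vectors $f(B)-\bar B$. Let $\pi:\mathbb{R}^S\to\mathbb{R}^S/W$ be the quotient map, and let $Q$ be the polytope $\pi(\Delta(S))$. Then (a) holds by construction.

\emph{Step 1: a limit rule.} Take any integer sequence $n_j\to\infty$. By Lemma \ref{lem.cont} and a diagonal argument, after passing to a subsequence there is a continuous $F:\mathbb{R}_{++}^S\to\Delta(S)$ with $f(N^j)\to F(\nu)$ whenever $N^j/n_j\to\nu\in\mathbb{R}_{++}^S$.

Aggregate $\lfloor tn_j\rfloor$ copies of a block $B$ inside $N^j$. For small $t>0$, the law of large numbers gives
\[
F(\nu)=F\big(\nu+t|B|(f(B)-\bar B)\big).
\]
So $F$ is locally constant along $W$, and hence constant on each convex set $(\nu+W)\cap\mathbb{R}_{++}^S$. We can therefore write $F(\nu)=\Phi_{|\nu|}(\pi(\bar\nu))$, where each $\Phi_a$ is continuous on the relative interior of $Q$. By (a), $\pi(\Phi_a(u))=u$.

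Suppose $\cl(\supp N)=S$. By \eqref{eq.cl}, for each $r\in S$ there is a block $B_r$ with $\supp B_r\subseteq\supp N$ and $f(B_r)(r)>0$. For small $t$, aggregate $\lfloor tn_j\rfloor$ copies of each $B_r$ inside $n_jN$. After division by $n_j$, the resulting profile converges in probability to a point of $(N+W)\cap\mathbb{R}_{++}^S$. So $\pi(\bar N)$ is in the relative interior of $Q$, and
\begin{equation}\label{eq.gen}
f(n_jN)\to\Phi_{|N|}(\pi(\bar N)).
\end{equation}

\emph{Step 2: $\Phi_a$ is affine in every edge direction of $Q$.} Let $[\pi(p),\pi(p')]$ be an edge. Choose a convex combination $\beta$ of $e_p$ and $e_{p'}$ with $\pi(\beta)\ne\pi(r)$ for all $r\in S$. Fix $\nu\in\mathbb{R}_{++}^S$ and a small $t>0$. Aggregate a single block $B^j$ with $B^j/n_j\to t\beta$, and let $g$ be a limit point of $f(B^j)$. Then
\[
F(\nu)=\sum_rg(r)\,F(\nu+t(e_r-\beta)),\qquad\pi(g)=\pi(\beta).
\]
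An edge is a face, so $\pi(r)$ lies on the edge for every $r\in\supp g$.

Thus, on any line parallel to the edge, each coordinate of $\Phi_a$ is a continuous function that equals, at every point, an average over arbitrarily small nonzero displacements with mean zero. Such a function is affine. Indeed, subtract its chord over a compact interval. A positive maximum is impossible, as one sees at the rightmost maximizer, and so is a negative minimum.

The edge directions span the directions of $Q$. In a basis of edge directions, $\Phi_a$ is locally affine in each variable, so it is a polynomial. Extend it to the affine hull of $Q$. It has degree at most one in every edge direction. On all of $Q$ it takes values in $\Delta(S)$ and satisfies $\pi(\Phi_a(u))=u$.

\emph{Step 3: $Q$ is a product of simplices.} For a vertex $v$, let $\lambda_v(u)$ be the probability that $\Phi_a(u)$ gives to $\{r:\pi(r)=v\}$. Since $\pi(\Phi_a(u))=u$, we have $\lambda_v(v)=1$, and $\lambda_v$ vanishes on every face that does not contain $v$.

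Fix $v$, with neighboring vertices $v_1,\dots,v_h$. Since $\lambda_{v_i}$ is affine on each edge, its derivative at $v$ in the direction $v_j-v$ is $1$ if $i=j$ and $0$ otherwise. So the vectors $v_j-v$ are linearly independent, and we may use coordinates $u=v+\sum_jx_j(v_j-v)$. The facets through $v$ are given by $x_j=0$.

Let the other facets be given by affine equations $b_1=0,\dots,b_d=0$, with $b_i(v)=1$. The product $b_1\cdots b_d$ divides the nonzero polynomial $\lambda_v$, which has degree at most one in $x_j$. So at most one $b_i$ depends on $x_j$. Some $b_i$ vanishes at $v_j$, so exactly one depends on $x_j$, and it has coefficient $-1$. Hence, for a partition $J_1,\dots,J_d$ of the coordinates,
\[
Q=\Big\{x\ge0:\ \sum_{j\in J_i}x_j\le1\text{ for }i=1,\dots,d\Big\}.
\]
Write $Q=\prod_i\Delta(A_i)$, allowing the empty product, and identify its vertices with $\prod_iA_i$.

A polynomial of degree at most one in all edge directions of a simplex is affine on that simplex. So $\Phi_a$ is affine in each factor, and
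\begin{equation}\label{eq.multi}
\Phi_a(u)=\sum_{v\in\prod_iA_i}\Big(\prod_iu_i(v_i)\Big)\Phi_a(v),
\end{equation}
where $v_i$ now denotes the $i$th coordinate of $v$.

\emph{Step 4: $\Phi_a(v)$ is a point mass that does not depend on $a$.} The lottery $\Phi_a(v)$ is supported on ballots $r$ with $\pi(r)=v$. For such $r$, \eqref{eq.mono} gives $F(\nu+te_r)(r)\ge F(\nu)(r)$. Letting $\pi(\bar\nu)\to v$ yields $\Phi_{a+t}(v)(r)\ge\Phi_a(v)(r)$. Both sides sum to one over these $r$, so they are equal. We drop the subscript $a$ and put $\varphi=\Phi(v)$.

Fix a profile $N$. Along any further subsequence on which the limits exist, let $K(r,\cdot)=\lim f(n_j(e_r+N))$. For $\nu\in\mathbb{R}_{++}^S$ with $|\nu|=1$, \eqref{eq.rc} gives $F(\nu+N)=\sum_rF(\nu)(r)K(r,\cdot)$. Letting $\pi(\nu)\to v$, we get
\begin{equation}\label{eq.memory}
\Phi\Big(\frac{v+\pi(N)}{1+|N|}\Big)=\sum_r\varphi(r)K(r,\cdot).
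\end{equation}
Take $N=e_{r'}$ with $r'\in\supp\varphi$. Then $\varphi$ is stationary for $K$, and $K(r',r')=1$. So for every other $r\in\supp\varphi$, the lottery $K(r,\cdot)$ is supported on $\supp\varphi\setminus\{r'\}$. By symmetry between $r$ and $r'$,
\begin{equation}\label{eq.avoid}
f(n_j(e_r+e_{r'}))\big(\supp\varphi\setminus\{r,r'\}\big)\to1\quad\text{for all distinct }r,r'\in\supp\varphi.
\end{equation}

Suppose such a pair exists, and let $T=\cl\{r,r'\}$. If $T=S$, then \eqref{eq.gen} gives $f(n_j(e_r+e_{r'}))\to\varphi$, contradicting \eqref{eq.avoid}. Otherwise the induction hypothesis applies to $T$. Pick $s\in C(T)$. By (b) and \eqref{eq.avoid}, $s\in\supp\varphi\setminus\{r,r'\}$. By (b) again, $f(k(e_s+e_r))(s)$ has a positive limit, contradicting \eqref{eq.avoid} for the pair $s,r$.

Hence $\varphi=e_{r_v}$ for a single ballot $r_v$. Equation \eqref{eq.memory} now shows that \eqref{eq.gen} also holds whenever $\supp N$ contains some $r_v$.

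\emph{Step 5: the subsequence does not matter.} Let $N=\sum_{p\in S}e_p$. By \eqref{eq.multi}, each limit point of $f(kN)$ is $\sum_vw_ve_{r_v}$ for some choice of ballots with $\pi(r_v)=v$. The weights $w_v$ are positive and depend only on $Q$ and $\pi(\bar N)$. So there are finitely many limit points. By Lemma \ref{lem.cont}, the distance between consecutive terms tends to zero, so $f(kN)$ converges. Thus the ballots $r_v$ are the same for every subsequence.

Let $C(S)$ be the set of these ballots, and identify $r_v$ with $v$. Then (b) follows from \eqref{eq.gen} and \eqref{eq.multi}.
\end{proof}

For any nonempty $E\subseteq Y$, write $C(E)=C(\cl E)$. For now, let $p\tge q$ mean that $q\in C(\{p,q\})$, or equivalently that $\lim_kf(k(e_p+e_q))(q)>0$. Lemma \ref{lem.theta}(iii) will show that this agrees with the definition in Section \ref{sec.gen}.

\begin{lemma}\label{lem.order}
The relation $\tge$ is a preorder, and each $\up q$ is closed. For closed $S$, the set $C(S)$ is the set of least elements of $S$. The elements of $C(E)$ are greatest lower bounds of $E$.
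\end{lemma}

\begin{proof}
We use two facts. First, if $S$ is closed, $q\in C(S)$, and $p\in S$, then $p\tge q$ by (b). Second, if $p\tge q$ for all $p\in E$, then $q\in C(E\cup\{q\})$, by \eqref{eq.mono} applied to $k\sum_{p\in E}(e_p+e_q)$.

Together they show that $C(S)$ is the set of least elements of $S$ and that $\up q$ is closed. In particular, any lower bound of $E$ is a lower bound of $\cl E$, which gives the last claim. For transitivity, let $o\tge p\tge q$. By \eqref{eq.rc},
\[
f(k(e_o+2e_p+e_q))(q)\ge f(k(e_o+e_p))(p)\;f(k(3e_p+e_q))(q).
\]
The right side has a positive limit by (b). So $q\in C(\{o,p,q\})$, and $o\tge q$.
\end{proof}

A \emph{class} is an equivalence class of $\tge$. We write $p\equiv q$ for equivalence and extend $\tge$ and $\up$ to classes.

Define the \emph{survival probability}
\[
\theta_q(N)=\lim_{n\to\infty}f(ne_q+N)(q),\qquad\theta_q(p)=\theta_q(e_p).
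\]
By \eqref{eq.mono} the sequence is nondecreasing, so the limit exists and $\theta_q(N)\ge f(N)(q)$.

\begin{lemma}\label{lem.theta}
For all ballots $p,q,r$ and all profiles $N$:
\begin{itemize}
\item[(i)] $\theta_q(N)=\prod_{s\in\supp N}\theta_q(s)^{N(s)}$.
\item[(ii)] $\theta_q(N)=\sum_sf(N)(s)\,\theta_q(s)^{|N|}$.
\item[(iii)] $\theta_q(p)=1$ if and only if $p\tge q$.
\item[(iv)] $\theta_q(p)\ge\theta_q(r)\,\theta_r(p)$.
\end{itemize}
Consequently, $p\tge r$ implies $\theta_q(p)\ge\theta_q(r)$, and $\theta_q(p)$ depends only on the classes of $p$ and $q$.
\end{lemma}

\begin{proof}
(i) Let $g$ and $g'$ be limits of $f((n-|N|)e_q+N)$ and $f((n-|N'|)e_q+N')$ along a common subsequence. Thus $g(q)=\theta_q(N)$ and $g'(q)=\theta_q(N')$. Put $G(s,s')=\lim_nf(n(e_s+e_{s'}))(q)$. Aggregating the two blocks of size $n$ gives
\[
\theta_q(N+N')=\sum_{s,s'}g(s)g'(s')G(s,s').
\]
With $N'=0$, this reads $g(q)=g(q)+\sum_{s\ne q}g(s)G(s,q)$. So every $s\in\supp g\setminus\{q\}$ has $s\ntge q$. Then $G(s,s')=0$ for all $s'$, because $C(\{s,s'\})$ consists of lower bounds of $s$. The same holds for $g'$. Only the term $s=s'=q$ remains, and $\theta_q(N+N')=\theta_q(N)\theta_q(N')$.

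(ii) Aggregate $N$ inside $ne_q+N$, let $n\to\infty$, and use (i).

(iii) If $p\tge q$, then $\theta_q(p)^k\ge f(k(e_q+e_p))(q)$ is bounded away from zero, so $\theta_q(p)=1$.

Conversely, suppose $\theta_q(p)=1$ and $p\ntge q$. Let $C=C(\{p,q\})$ and $U=\up q$. These sets are disjoint. By (i) and (ii), the set $\{\theta_q=1\}$ is closed, so $\theta_q=1$ on $C$. Put $\varepsilon=1/10$. By Lemmas \ref{lem.limit} and \ref{lem.order}, we can choose $k$ so large that
\begin{align*}
f(n(e_s+e_{s'}))(U)&\le\varepsilon&&\text{for all }n\ge k,\ s\notin U,\ s'\in Y,\\
f(k(e_q+e_s))(C)&\ge1-\varepsilon&&\text{for all }s\in C.
\end{align*}
Let $w(n,h)=\max_{s\in C}f(ne_q+he_s)(U)$. This is nondecreasing in $n$ by \eqref{eq.mono}, and $w(k,k)\le\varepsilon$.

Let $n\ge k$. Aggregating two identical halves gives $w(2n,2k)\le w(n,k)^2+\varepsilon$. Aggregating one block $k(e_q+e_s)$ gives $w(2n,k)\le w(2n-k,2k)+\varepsilon$. Hence
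\[
w(2n,k)\le w(n,k)^2+2\varepsilon,
\]
and by induction $w(2^jk,k)\le\frac12$ for all $j$. So $\theta_q(s)^k\le\frac12$ for $s\in C$, a contradiction.

(iv) By (i) and (ii), $\theta_q(r)^n\theta_q(p)\ge f(ne_r+e_p)(r)\,\theta_q(r)^{n+1}$. If $\theta_q(r)>0$, divide by $\theta_q(r)^n$ and let $n\to\infty$. Otherwise there is nothing to prove.

The last assertions follow from (iii) and (iv).
\end{proof}

Lemmas \ref{lem.limit}, \ref{lem.order}, and \ref{lem.theta}(iii) prove Theorem \ref{thm.struct}. \qed

\subsection{Consequences of Theorem \ref{thm.struct}}

Fix a class $\alpha$ and apply the theorem to $S=\up\alpha$, for which $C(S)=\alpha=\prod_iA_i$. Write $\pi^\alpha$ for the resulting map. For $p\tge\alpha$, let $D^\alpha(p)\subseteq\alpha$ be the support of $\bigotimes_i\pi_i^\alpha(p)$. A \emph{box} is a subset of $\alpha$ of the form $\prod_iA_i'$. A \emph{line} is a subset whose elements agree in all coordinates but one. We record four facts.
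\begin{itemize}
\item[(F1)] If $T$ is closed and meets $\alpha$, then $T\cap\alpha$ is a box. To see this, apply (b) to $\sum_{r\in T\cap\alpha}e_r$.
\item[(F2)] If $T$ is closed and meets $\alpha$, then $D^\alpha(p)\subseteq T$ for $p\in T\cap\up\alpha$. To see this, apply (b) to $e_q+e_p$ with $q\in T\cap\alpha$.
\item[(F3)] A permutation of $Y$ that commutes with $f$ and preserves $\alpha$ commutes with $D^\alpha$. Indeed, $\bigotimes_i\pi^\alpha_i(p)=\lim_h\lim_kf(k(e_q+he_p))$ for any $q\in\alpha$.
\item[(F4)] If $g,g'\in\Delta(\alpha)$ have the same image under $\pi^\alpha$ and $g'$ is supported on a line, then $g=g'$. This holds because $\pi^\alpha$ lists the marginals.
\end{itemize}

The next lemma passes from large electorates back to electorates of every size.

\begin{lemma}\label{lem.exact}
Let $s\in C(\supp N)$ and $r\in\supp f(N)$. If $\theta_r(p)=\theta_r(s)$ for all $p\in\supp N$, then $r\equiv s$. In particular, every class is closed.
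\end{lemma}

\begin{proof}
Let $c=\theta_r(s)$. Every $r'\in\supp f(N)$ satisfies $r'\tge s$, so $\theta_r(r')\ge c$. By Lemma \ref{lem.theta}, $\sum_{r'}f(N)(r')\theta_r(r')^{|N|}=c^{|N|}$, so equality holds for each such $r'$. Taking $r'=r$ gives $c=1$, that is, $s\tge r$.

If $\supp N$ lies in a class $\alpha$, then the greatest lower bound $s$ also lies in $\alpha$, and the hypothesis holds for every $r$.
\end{proof}

\begin{lemma}\label{lem.tilt}
Fix $q\in Y$. On the ballot set $\{p:\theta_q(p)>0\}$, the formula
\[
f^q(N)(r)=f(N)(r)\,\theta_q(r)^{|N|}/\theta_q(N)
\]
defines a rule. Its least class is the class of $q$ under $f$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem.theta}(i) and (ii), $f^q(N)$ is a lottery, and \eqref{eq.rc} for $f$ gives \eqref{eq.rc} for $f^q$. Unanimity is clear. Since $f^q(ne_q+e_p)(q)\to\theta_q(p)/\theta_q(p)=1$, the ballot $q$ is least for $f^q$.

If $r$ is also least, then $f^q(k(e_q+e_r))(r)$ has a positive limit. This probability is at most $\theta_q(r)^k$, so $\theta_q(r)=1$ and $r$ belongs to the set $\up q$ defined by $f$. On that closed set, $f^q$ equals $f$, so the two preorders agree there. The claim follows.
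\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.single}]
The least class is invariant under all permutations, so it is $Y=\prod_iA_i$. By (b), the limit of $f(k(e_p+e_q))$ is supported on $\{p,q\}$ exactly when $p$ and $q$ differ in at most one coordinate. By invariance, all pairs of distinct ballots behave alike. So at most one factor has more than one element, and (a) says that $f(N)=\bar N$. Conversely, lottery voting is clearly an invariant rule.
\end{proof}

\section{Proofs of Results in Section \ref{sec.ord}}

\subsection{Remarks and Lemmas}

In this subsection, $f$ is a weakly Paretian rule on a ballot set $Y\subseteq\R$. The set $S_{xy}=\{p\in Y:x\succ_py\}$ is closed whenever it is nonempty. Call the pair $(x,y)$ \emph{live} in a class $\alpha$ if $\alpha$ meets $S_{xy}$. By (F2),
\begin{equation}\label{eq.live}
\text{if }(x,y)\text{ is live in }\alpha,\ p\tge\alpha,\text{ and }x\succ_py,\text{ then }D^\alpha(p)\subseteq S_{xy}.
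\end{equation}

\begin{lemma}\label{lem.line}
Let $\alpha$ be a class and $Z\subseteq X$. Suppose that distinct elements of $\alpha$ have distinct restrictions to $Z$, and that every linear order on $Z$ is such a restriction. Then the elements of $\alpha$ that are linear on $Z$ form a line.
\end{lemma}

\begin{proof}
Identify each element of $\alpha$ with its restriction to $Z$. Let $\ell$ and $\ell'$ be linear orders that differ by an adjacent swap. By (F1), the elements of $\alpha$ that respect their common strict comparisons form a box. It consists of $\ell$, $\ell'$, and possibly the order that ties the swapped pair. A box with two or three elements is a line. So the swap changes exactly one coordinate.

Now let $x,y,z$ be consecutive in $\ell$. Let $\ell'$ swap $x$ and $y$, and let $\ell''$ swap $y$ and $z$. The elements of $\alpha$ that respect the common strict comparisons of $\ell'$ and $\ell''$ form a box. Its only possible members are $\ell,\ell',\ell''$ and the two orders obtained from $\ell$ by tying $x,y$ or tying $y,z$. By the first paragraph, each member differs from $\ell$ in at most one coordinate. If the two swaps changed different coordinates, the box would contain a point differing from $\ell$ in both. So they change the same coordinate.

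It follows that all adjacent swaps at $\ell$ change the same coordinate. Adjacent swaps connect all linear orders on $Z$, so this coordinate does not depend on $\ell$.
\end{proof}

\subsection{Proof of Theorem \ref{thm.main}}

\emph{The three rules satisfy the axioms.} Consider bottom-veto lottery voting. Let $B$ be the union of all voters' bottom classes, and let $B_K$ be the corresponding union in district $K$. Every outcome in $K$ has bottom class $B_K$, so the union formed at the second stage is $B$. The second stage selects $K$ with probability proportional to $|K|$, and $K$ has selected a uniform voter $i\in K$. The result is $(p_i^{B_K})^B=p_i^B$, with $i$ uniform over all voters. This is representative consistency.

If everyone ranks $x$ strictly above $y$, then $x\notin B$, and $p_i^B$ ranks $x$ strictly above $y$ whether or not $y\in B$. This is weak Pareto. The other axioms are immediate. The top-veto rule is symmetric, and the argument for lottery voting is the same with $B=B_K=\emptyset$.

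\medskip
\emph{There are no other rules.} Let $f$ satisfy the axioms, and restrict it to $Y=\cl\Lin$. This set and the preorder are invariant under permutations of $X$. Since a permutation $\rho$ has finite order, $\alpha\tge\rho\alpha$ implies $\alpha=\rho\alpha$ for every class $\alpha$; this is the argument of Mori's Lemma 2.

For $E\subseteq\Lin$, let $\last(E)$ be the set of alternatives ranked last by some member of $E$. Let $\Lin_z$ be the set of linear orders with $z$ last. Let $t_x$ be the weak order with $x$ alone on top and all other alternatives tied.

\emph{Step 1: the least class.} Let $\beta$ be the least class of $Y$. It is invariant under permutations. Suppose it contains an order other than $\ind$. Then every pair is live in $\beta$, and \eqref{eq.live} gives $D^\beta(\ell)=\{\ell\}$ for every linear $\ell$. So $\Lin\subseteq\beta$.

For a strict profile $N$, Lemma \ref{lem.exact} shows that $f(N)$ is supported in $\beta$. Lemma \ref{lem.line} with $Z=X$ shows that $\bar N$ is supported on a line. By (a) and (F4), $f(N)=\bar N$, which is lottery voting.

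From now on, assume $\beta=\{\ind\}$. We show that $f$ is one of the veto rules.

\emph{Step 2: bottom classes accumulate.} Let $b_{xy}$ be the class containing $C(S_{xy})$. If $(u,v)$ is live in $b_{xy}$, then $b_{xy}\tge b_{uv}$. These classes are images of each other under a permutation, so $b_{xy}=b_{uv}$.

A weak order with $x\succ y$ has $x\succ z$ or $z\succ y$ for any third alternative $z$. So $b_{xy}=b_{xz}$ or $b_{xy}=b_{zy}$. By neutrality, one of these equalities holds for all distinct $x,y,z$. Reversing all individual and social preferences preserves the axioms, exchanges the two equalities, and exchanges the two veto rules. So we may assume that $b_{xy}=b_x$ does not depend on $y$.

If $b_x=b_u$ for some $u\ne x$, then all the classes $b_x$ coincide. This common class is a lower bound of $\Lin$, hence of $Y$, so it is $\beta$. This is impossible, as it meets $S_{xy}$. So every live pair of $b_x$ begins with $x$. Since $\ind\notin b_x$, we get $b_x=\{t_x\}$.

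Thus $p\tge t_x$ whenever $x\notin\bott(p)$. On the other hand, no member of $\Lin_x$ lies in $\up t_x$. Otherwise all of $\Lin_x$ would, by neutrality, and $t_x$ would be a lower bound of $\Lin$ and hence a member of $\beta$.

Let $V(p)=\{x:p\ntge t_x\}\subseteq\bott(p)$. A transposition within $\bott(p)$ fixes $p$, so
\begin{equation}\label{eq.V}
V(p)\ne\emptyset\implies V(p)=\bott(p).
\end{equation}
If $r$ is a greatest lower bound of a nonempty set $E\subseteq\Lin$, then $r\tge t_x$ exactly when $E\subseteq\up t_x$. So $V(r)=\last(E)$, and
\begin{equation}\label{eq.bot}
\bott(r)=\last(E).
\end{equation}

\emph{Step 3: two equivalent orders.} Let $c_{wx}$ be the weak order with $w$ first, $x$ second, and all other alternatives tied below. We show that $c_{wx}\equiv c_{xw}$.

The closed set $S_{wx}\cap\up t_x$ contains every $p\in Y$ with $w\succ_px$ and $x\notin\bott(p)$. In particular, it meets $\Lin_y$ for every $y\ne w,x$. A least element $r$ of this set therefore has $V(r)=X\setminus\{w,x\}$. By \eqref{eq.V}, $r=c_{wx}$. Hence, for $p\in Y$,
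\begin{equation}\label{eq.c}
w\succ_px\ \text{ and }\ x\notin\bott(p)\implies p\tge c_{wx}.
\end{equation}

Since $|X|\ge4$, we can take linear orders $\ell$ beginning $w,x,y$ and $\ell'$ beginning $y,w,x$ that have the same last alternative $z$. Let $r\in C(\{\ell,\ell'\})$. Then $\bott(r)=\{z\}$ by \eqref{eq.bot}, and $w\succ_rx$ by weak Pareto. So $w\succ_ry$ or $y\succ_rx$. By \eqref{eq.c}, either $\ell'\tge r\tge c_{wy}$ or $\ell\tge r\tge c_{yx}$.

In both cases, some linear order ranks an alternative $u$ above an alternative $v$, does not rank $v$ last, and lies in $\up c_{vu}$. Let $E$ be the set of its images under permutations that fix $u$ and $v$. Then $E\subseteq\up c_{vu}$ and $\last(E)=X\setminus\{u,v\}$. By \eqref{eq.bot} and weak Pareto, $C(E)=\{c_{uv}\}$. So $c_{uv}\tge c_{vu}$, and neutrality gives the claim for every pair.

\emph{Step 4: the classes of strict profiles.} For nonempty $B\subseteq X$, let $\alpha_B$ be the class of greatest lower bounds of $\bigcup_{z\in B}\Lin_z$. Write $\alpha_z=\alpha_{\{z\}}$. By \eqref{eq.bot}, every element of $\alpha_B$ has bottom class $B$.

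We claim that $\Lin_z\subseteq\alpha_z$. Suppose first that no pair within $X\setminus\{z\}$ is live in $\alpha_z$. Then $\alpha_z$ consists of a single order $r$. Take distinct $w,x\ne z$, and let $\gamma$ be the class of $c_{wx}$ and $c_{xw}$. By \eqref{eq.c}, $\Lin_z\subseteq\up\gamma$. Every $N$ with support $\Lin_z$ has $f(kN)\to e_r$, so (a) gives $\pi^\gamma(\bar N)=\pi^\gamma(r)$. Varying $N$ shows that $\pi^\gamma$ is constant on $\Lin_z$. But $(w,x)$ and $(x,w)$ are both live in $\gamma$, so by \eqref{eq.live} every element of $D^\gamma(\ell)$ ranks $w$ and $x$ as $\ell$ does. This is a contradiction.

So some pair within $X\setminus\{z\}$ is live in $\alpha_z$, and by neutrality all are. Then \eqref{eq.live} gives $D^{\alpha_z}(\ell)=\{\ell\}$ for $\ell\in\Lin_z$, which proves the claim.

It follows that $C(E)\subseteq\alpha_B$ for every $E\subseteq\Lin$ with $\last(E)=B$. Given $\ell\in\Lin$, choose such an $E$ whose members all agree with $\ell$ on $X\setminus B$. Weak Pareto gives $C(E)=\{\ell^B\}$, so $\ell^B\in\alpha_B$. By Lemma \ref{lem.line} with $Z=X\setminus B$, the orders $\ell^B$ form a line in $\alpha_B$. By \eqref{eq.live},
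\begin{equation}\label{eq.proj}
\pi^{\alpha_B}(\ell)=\pi^{\alpha_B}(\ell^B)\quad\text{for }\ell\in\bigcup_{z\in B}\Lin_z.
\end{equation}

\emph{Step 5: a single veto is certain to succeed.} Write $\theta_z=\theta_q$ for $q\in\alpha_z$. By Lemma \ref{lem.theta} and neutrality, $\theta_z$ takes one value $\tau$ on $\Lin_y$, the same for all $y\ne z$. We have $\tau<1$, because $\alpha_z\tge t_y$ while $\alpha_y\ntge t_y$. We show that $\tau=0$.

Suppose $\tau>0$. Lemma \ref{lem.theta}(iv) gives $\theta_z\ge\tau\theta_y$. So all the functions $\theta_z$ are positive on the same set $Y^+\supseteq\Lin$. Let $f^z$ be the rule on $Y^+$ given by Lemma \ref{lem.tilt} for $q\in\alpha_z$. It is weakly Paretian, it commutes with permutations that fix $z$, and its least class is $\alpha_z$. Let $\pi^z$ and $D^z$ be its maps for that class. By \eqref{eq.live}, $D^z(\ell)=\{\ell^{\{z\}}\}$ for every $\ell\in\Lin$.

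Let $s$ be a linear order with $y$ first and $z$ last, let $s'$ be its reverse, and let $g=f(e_s+e_{s'})$. Property (a) for $f^z$ says that
\begin{equation}\label{eq.tilt}
\sum_{r\in Y^+}g(r)\,\frac{\theta_z(r)^2}{\tau}\,\pi^z(r)=\tfrac12\pi^z(s)+\tfrac12\pi^z(s').
\end{equation}
Put $s''=(s')^{\{z\}}$. By Lemma \ref{lem.line} applied to $f^z$, the orders $s$ and $s''$ differ in exactly one coordinate. So \eqref{eq.tilt} forces $D^z(r)\subseteq\{s,s''\}$ for every $r\in Y^+\cap\supp g$.

Fix such an $r$ and some $\ell\in D^z(r)$. By \eqref{eq.live}, $\ell$ refines $r$ on $X\setminus\{z\}$. If $r$ had a tie there, it would tie two alternatives of $X\setminus\{z\}$ that are adjacent in $\ell$. By (F3), swapping them in $\ell$ would give another element of $D^z(r)$. This is impossible, since $s$ and $s''$ order the at least three alternatives of $X\setminus\{z\}$ in opposite ways. So $r$ agrees with $s$ or with $s'$ on $X\setminus\{z\}$.

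The same argument for $f^y$ shows that $r$ agrees with $s$ or with $s'$ on $X\setminus\{y\}$. The two choices coincide, because $s$ and $s'$ disagree on $X\setminus\{y,z\}$. Transitivity then determines the comparison of $y$ with $z$, and $r\in\{s,s'\}$.

Now \eqref{eq.tilt} gives $g(s)/\tau=\frac12=\tau g(s')$. The permutation that carries $s$ to $s'$ exchanges them, so $g(s)=g(s')$ by neutrality. Hence $\tau=1$, a contradiction.

\emph{Step 6: the formula.} Let $\ell\in\Lin_z$ and $\ell'\in\Lin_y$ differ by a swap of their last two alternatives, and let $t$ be the order that ties those two. For $i,j\ge1$, Step 5 gives $f(ie_\ell+je_{\ell'})(\ell)\le\theta_z(\ell')^j=0$, and likewise for the outcome $\ell'$. By weak Pareto, the outcome is $t$. Lemma \ref{lem.theta} then gives, for every $r\in Y$,
\[
\theta_r(\ell)^2\theta_r(\ell')=\theta_r(t)^3=\theta_r(\ell)\theta_r(\ell')^2.
\]
Since $\theta_r$ is constant on each $\Lin_z$, we conclude that
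\begin{equation}\label{eq.onevalue}
\theta_r\text{ takes at most one positive value on }\Lin.
\end{equation}

Let $N$ be a strict profile, and let $B=\last(\supp N)$. The function $\theta_{t_y}$ equals $1$ on $\Lin\setminus\Lin_y$ and is less than $1$ on $\Lin_y$. By \eqref{eq.onevalue}, it vanishes on $\Lin_y$. Lemma \ref{lem.theta}(ii) then shows that every $r\in\supp f(N)$ has $\theta_{t_y}(r)=0$ for $y\in B$ and $\theta_{t_y}(r)=1$ for $y\notin B$. So $V(r)=B$, and by \eqref{eq.V},
\begin{equation}\label{eq.exactbot}
\bott(r)=B\quad\text{for every }r\in\supp f(N).
\end{equation}

Fix $r\in\supp f(N)$. Since $\theta_r(N)\ge f(N)(r)>0$, the function $\theta_r$ is positive on $\bigcup_{z\in B}\Lin_z$. By \eqref{eq.onevalue}, it equals a constant $c$ there. Take a strict profile $N'$ with $\last(\supp N')=B$ whose voters all agree on $X\setminus B$. By \eqref{eq.exactbot} applied to $N'$ and weak Pareto, $f(N')$ is a point mass at an order $\ell^B\in\alpha_B$. Lemma \ref{lem.theta} gives $\theta_r(\ell^B)=c$, so $\theta_r=c$ on $\alpha_B$. By Lemma \ref{lem.exact}, $r\in\alpha_B$.

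So $f(N)$ is supported in $\alpha_B$. By (a) and \eqref{eq.proj}, it has the same image under $\pi^{\alpha_B}$ as the lottery $\sum_\ell\bar N(\ell)e_{\ell^B}$, which is supported on a line. By (F4),
\[
f(N)=\sum_\ell\bar N(\ell)\,e_{\ell^B}.
\]
This is bottom-veto lottery voting. \qed

\subsection{Proof of Theorem \ref{thm.neg}}

Lottery voting satisfies negligibility, and the other axioms were checked above.

Conversely, suppose $f$ satisfies the axioms. Negligibility says that $p\tge q$ for all $p,q\in\R$, so $\R$ is a single class. By Lemma \ref{lem.line}, the linear orders agree in all coordinates but one, say the first. Let $\Lambda$ be the set of all weak orders that agree with them in every coordinate other than the first.

Suppose $\Lambda\ne\R$, and choose $p\notin\Lambda$ with as many strict comparisons as possible. The weak orders that respect all strict comparisons of $p$ form a closed set, hence a box by (F1). By the choice of $p$, it is the only member of this box outside $\Lambda$.

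Since $p$ is not linear, the box contains two distinct linear orders, and these have different first coordinates. Replacing the first coordinate of $p$ by each of these values gives two distinct members of the box outside $\Lambda$. This is a contradiction.

So $\R$ is a line, and (a) and (F4) give $f(N)=\bar N$ for every profile $N$. \qed

\end{document}
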